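# Exact Decay Rates for Plane Thermoelasticity with Fourier's or Cattaneo's Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay rate of smooth solutions of linear thermoelasticity in a clamped plane body whose boundary has positive curvature. Let $n$ be the highest order of a local minimum of the width of the body, with $n=\infty$ for constant width. Under Fourier's law, in every analytic body other than a disc, the optimal rate of energy decay is $t^{-1-2/n}$, modulo finitely many undamped modes. Among these bodies, the rate $t^{-1}$ of Lebeau and Zuazua is therefore sharp exactly for those of constant width. The same rate holds under Cattaneo's law. It is optimal if $n>2$, or if the relaxation time is below an explicit threshold. Above the threshold, the energy decays faster than every power when all double normals are hyperbolic.

## 1. Introduction

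Let $\Omega\subset\mathbb R^2$ be a bounded convex domain whose boundary $\Gamma$ is smooth and has positive curvature. We study the system

$$
\begin{cases}
u_{tt}-\Delta u-(c^2-1)\nabla\operatorname{div}u+\alpha\nabla\theta=0,\\
\theta_t+\operatorname{div}q+\alpha\operatorname{div}u_t=0,\\
\tau q_t+q+\nabla\theta=0,\\
u|_\Gamma=0,\quad \theta|_\Gamma=0,
\end{cases}\tag{1.1}
$$

for the displacement $u$, temperature $\theta$ and heat flux $q$. The shear speed and the conductivity are normalized to $1$. The constants $c>1$, $\alpha\ne0$ and $\tau\ge0$ are the pressure speed, the coupling and the relaxation time. The value $\tau=0$ gives classical thermoelasticity with Fourier's law. For $\tau>0$ we have Cattaneo's law, and (1.1) is the model with second sound of Lord and Shulman [18].

The energy

$$
\mathcal E=\tfrac12\big(\|\nabla u\|^2+(c^2-1)\|\operatorname{div}u\|^2+\|u_t\|^2+\|\theta\|^2+\tau\|q\|^2\big)
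$$

satisfies $\mathcal E'=-\|q\|^2$. Shear waves produce no heat. They lose energy only through conversion into pressure waves at the boundary, so the decay depends on the shape of $\Omega$.

For $\tau=0$, Dafermos [9] showed in 1968 that solutions tend to zero unless the Dirichlet Laplacian has a divergence-free eigenfield. Radial solutions decay exponentially [14], but the decay is never uniform in a convex domain [15, 17]. Uniform decay was characterized in [17, 5]. In 1999, Lebeau and Zuazua [17] proved that, in plane domains other than discs and annuli, the energy of smooth solutions is $O(t^{-1})$ modulo a finite-dimensional space. To our knowledge, the optimal rate has remained unknown.

For $\tau>0$, Racke proved exponential decay in one dimension [19] and for radial solutions [20]. We know of no rate for general data. In many other systems, replacing Fourier's law by Cattaneo's weakens the damping [12, 11, 10].

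In this paper we find the exact rate for Fourier's law in every analytic $\Omega$ other than a disc, and we prove that rate for every $\tau>0$. We also show that Cattaneo's law can damp (1.1) much more strongly than Fourier's.

Our starting point is the method of Deng, Han, Kuang and Zhang [10] for abstract systems built from a single operator. They pass the dissipation from one component to the next by interpolation in a resolvent argument, and they divide the parameters according to the least damped spectral branch. For (1.1), interpolation controls the longitudinal waves. The shear waves must then be reached through the boundary.

There we test against plane waves, as in Berenstein's work on the Pompeiu problem [3]. We treat degenerate unstable orbits by adapting the commutator method of Christianson and Wunsch [8]; see also [7], and [6] for hyperbolic orbits. One of the lower bounds adapts Lazutkin's quasimodes [16].

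Section 2 states the results. Sections 3 and 4 prove the decay estimates, and Section 5 proves their optimality. Examples are given in Section 6.

## 2. Preliminaries and Main Results

Put $L=-\Delta-(c^2-1)\nabla\operatorname{div}$. For $\tau>0$, the divergence-free part of $q$ decouples and decays like $e^{-t/\tau}$, so we discard it. Let

$$
\mathcal H=(H_0^1)^2\times(L^2)^2\times L^2\times\nabla H_0^1,\qquad \|U\|^2=2\mathcal E,
$$

$$
\mathcal A(u,v,\theta,q)=\big(v,\,-Lu-\alpha\nabla\theta,\,-\operatorname{div}q-\alpha\operatorname{div}v,\,-(q+\nabla\theta)/\tau\big).
$$

The domain of $\mathcal A$ is given by $u\in H^2$, $v,\theta\in H_0^1$ and $q\in H^1$. For $\tau=0$, the last component is omitted and $q=-\nabla\theta$.

**Lemma 2.1.** *The operator $\mathcal A$ has a compact inverse and generates a contraction semigroup.*

*Proof.* We have $\operatorname{Re}\langle\mathcal AU,U\rangle=-\|q\|^2$. The equation $\mathcal AU=F$ determines $v,q,\theta,u$ in turn, through two Dirichlet problems. Elliptic regularity and the Lumer–Phillips theorem finish the proof. ∎

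Let $\mathcal H_0$ be the closed span of the eigenvectors with imaginary eigenvalues. These have $q=0$, $\theta=0$ and $\operatorname{div}u=0$, so they are the undamped modes of Dafermos. The space $\mathcal H_0^\perp$ is invariant because the semigroup is contractive. Set

$$
N(t)=\|e^{t\mathcal A}\mathcal A^{-1}\|_{\mathcal L(\mathcal H_0^\perp)}.
$$

Thus $N(t)^2$ is the optimal rate of energy decay for data in $\mathcal D(\mathcal A)\cap\mathcal H_0^\perp$.

Place the origin in $\Omega$. Let $X(\varphi)\in\Gamma$ be the point with outer normal $e(\varphi)=(\cos\varphi,\sin\varphi)$. The support function, the radius of curvature and the width are

$$
H=X\cdot e,\qquad \rho=H+H'',\qquad b(\varphi)=H(\varphi)+H(\varphi+\pi).
$$

Critical points of $b$ correspond to *double normals*, that is, chords perpendicular to $\Gamma$ at both ends.

**Definition 2.2.** A critical point $\varphi_0$ of $b$ has *order* $l$ if

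$$
b(\varphi_0+y)=b(\varphi_0)+\beta y^l+O(y^{l+1}),\qquad\beta\neq0.\tag{2.1}
$$

If all critical points have finite order, $n$ denotes the largest order of a local minimum. Otherwise $n=\infty$. A double normal is *hyperbolic* if

$$
\frac{b(\varphi_0)b''(\varphi_0)}{\rho(\varphi_0)\rho(\varphi_0+\pi)}\notin[0,1].\tag{2.2}
$$

The linearized billiard return map has trace $2$ minus four times this quotient, so (2.2) is hyperbolicity in the usual sense. We divide the relaxation times at

$$
\tau_*=\frac{c^2-1}{c^2-1+\alpha^2}.
$$

For $\tau>\tau_*$, one longitudinal wave is slower than the shear wave.

**Theorem 2.3.** *Suppose that $\Omega$ is not a disc. For every $\tau\ge0$, the space $\mathcal H_0$ is finite-dimensional and*

$$
N(t)\le Ct^{-\frac12-\frac1n},\qquad t\ge1.
$$

**Theorem 2.4.** *If $\tau>\tau_*$ and all double normals are hyperbolic, then $N(t)=O(t^{-j})$ for every $j$.*

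**Theorem 2.5.** *Suppose that $\Omega$ is not a disc. Then $N(t)\ge C^{-1}t^{-\frac12-\frac1n}$ for all large $t$ in each of the following cases:*

1. *$2<n<\infty$ and $\tau\ge0$;*
2. *$b$ is constant and $\tau\ge0$;*
3. *$n=2$ and $0\le\tau<\tau_*$.*

**Remark 2.6.** If $\Gamma$ is analytic, then either $b$ is constant or $n<\infty$. Hence $N(t)^2\asymp t^{-1-2/n}$ for every analytic $\Omega$ other than a disc and every $\tau\in[0,\tau_*)$.

The proofs use the following link between resolvent growth and decay.

**Lemma 2.7.** *Let $k>0$.*

*(i) If $\|U\|\le Cs^k\|(is-\mathcal A)U\|$ for all $U\in\mathcal D(\mathcal A)$ and all large $s$, then $\dim\mathcal H_0<\infty$ and $N(t)=O(t^{-1/k})$.*

*(ii) If also $\|(is-\mathcal A)^{-1}\|\ge C^{-1}s^k$ along a sequence $s\to\infty$ with bounded gaps, then $N(t)\asymp t^{-1/k}$ for large $t$.*

*Proof.* Negative $s$ are covered by complex conjugation. Compactness of the resolvent gives $\dim\mathcal H_0<\infty$, and (i) is the Borichev–Tomilov theorem [4] on $\mathcal H_0^\perp$.

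For (ii), we argue as in [2]. Take unit vectors $U\in\mathcal H_0^\perp$ with $\|(is-\mathcal A)U\|\le Cs^{-k}$. Then $2sN(t)\ge\|e^{t\mathcal A}U\|\ge1-Cts^{-k}$. Choose the first $s$ in the sequence with $s^k\ge2Ct$. ∎

From now on $h=1/s$. We write $\|z\|_j^2=\sum_{|\gamma|\le j}\|(h\partial)^\gamma z\|^2$, and $\|\cdot\|_{-j}$ for the corresponding norm on $(H_0^j)^*$. Unless stated otherwise, $O$ and $o$ refer to $L^2$ norms. The Cauchy data of $z$ are $z_D=z|_\Gamma$ and $z_N=h\partial_\nu z|_\Gamma$, where $\nu$ is the outer normal. The arclength derivative is $\partial_\Gamma=iD_\Gamma$.

**Lemma 2.8.** *For every $\varepsilon>0$, uniformly for small $h$,*

$$
\|z\|_1\le\varepsilon\|z\|_3+C_\varepsilon\|z\|_{-3}.
$$

*Proof.* By the trace inequality on curves parallel to $\Gamma$, the boundary layer of thickness $\varepsilon h$ contributes at most $C\varepsilon\|z\|_1^2$ to $\|z\|^2$. The rest is at most $\langle z,\chi z\rangle\le C_\varepsilon\|z\|_{-3}\|z\|_3$, where $\chi\in C_c^\infty(\Omega)$ is a cutoff at scale $\varepsilon h$. Combine this with the usual inequality $\|z\|_1\le\varepsilon\|z\|_3+C_\varepsilon\|z\|$. ∎

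We need three classical facts. If $(h^2\Delta+m)z=hf$ with $m$ real, Rellich's identity for a vector field extending $\nu$ gives

$$
\|z_N\|^2+m\|z_D\|^2-\|h\partial_\Gamma z_D\|^2=O(\|z\|_1^2+\|f\|^2).\tag{2.3}
$$

For $m=1$, the multiplier $x\cdot\nabla\bar z$ gives

$$
2\|z\|^2=\int_\Gamma H|z_D|^2+O\big(\|z_N\|^2+\|h\partial_\Gamma z_D\|^2+\|f\|\|z\|_1\big).\tag{2.4}
$$

Finally, by [1], the operator

$$
\mathcal Pa(x)=(2\pi h)^{-1/2}\int_0^{2\pi}a(\varphi)e^{ix\cdot e(\varphi)/h}\,d\varphi\tag{2.5}
$$

is bounded from $L^2(d\varphi)$ to $L^2_{\rm loc}(\mathbb R^2)$, uniformly in $h$.

We use the standard semiclassical calculus, including Fourier integral operators and Egorov's theorem [21]. The Weyl quantization of $a$ is $a^w$.

## 3. Polynomial Stability for Every Relaxation Time (Proof of Theorem 2.3)

Let $k=2n/(n+2)$, with $k=2$ if $n=\infty$. Suppose that the hypothesis of Lemma 2.7(i) fails. Along a sequence $h\to0$ we then have $(i/h-\mathcal A)U=F$, with $\|U\|=1$ and $\|F\|=o(h^k)$.

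Put $|U|_j=\|\nabla u\|_j+\|v\|_j+\|\theta\|_j+\tau\|q\|_j$. Elliptic regularity gives

$$
|U|_{j+1}\le C(|U|_j+|h\mathcal AU|_j).\tag{3.1}
$$

Apply $(1-i)^{10}(1-h\mathcal A)^{-10}$ to $U$ and $F$. This changes $U$ by $O(h\|F\|)$ and smooths $F$. After normalization,

$$
\|U\|=1,\qquad |F|_{10}=O(\delta^2),\qquad \delta=o(h^{k/2}).\tag{3.2}
$$

By enlarging $\delta$, we may assume that $\delta\ge h^2$, and that $\delta\ge h$ when $k<2$.

### 3.1. The Longitudinal Waves

Set

$$
\omega=h\operatorname{curl}v,\qquad d=h\operatorname{div}v,\qquad\Theta=i\theta,\qquad p=c^2d-\alpha\Theta,
$$

$$
M=\frac1{c^2}\begin{pmatrix}1&\alpha\\ \tau\alpha&\tau(c^2+\alpha^2)\end{pmatrix}.
$$

The eigenvalues of $M$ are distinct and satisfy $0\le m_-\le c^{-2}\le m_+$. Since $\det(M-I)=(1-c^{-2})(1-\tau/\tau_*)$, the numbers $m_+-1$ and $\tau-\tau_*$ have the same sign.

We say that a relation on $\Gamma$ holds in an open set of frequencies $\xi$ if it holds after applying $\psi(hD_\Gamma)$, for every smooth $\psi$ compactly supported in that set.

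**Lemma 3.1.** *Let $(i/h-\mathcal A)U=F=(f_1,f_2,f_3,f_4)$, with $\|U\|\le1$, $|F|_{10}=O(\delta^2)$ and $h^2\le\delta\le1$. Put $f=if_2-hLf_1$.*

*(a) We have $(h^2\Delta+1)\omega=-h^2\operatorname{curl}f=O(h\delta^2)$ and $2\|\omega\|^2=\|U\|^2+O(\delta)$.*

*(b) Both $\omega_N$ and $h\partial_\Gamma\omega_D$ are $O(h^{-1/2}\delta)$, and*

$$
\omega_N=-h\partial_\Gamma p_D+O(h^{1/2}\delta^2),\qquad h\partial_\Gamma\omega_D=p_N+O(h^{1/2}\delta^2).
$$

*(c) In $\xi^2<m_+$, we have $p_D,p_N=O(\delta)$. In $\xi^2<1$, we have $\omega_D,\omega_N=O(1)$.*

*(d) In $\xi^2>m_+$, we have $\omega_D=Z(hD_\Gamma)\omega_N+O(h^{1/2}\delta)$, where $Z$ is a smooth real function depending only on $c,\alpha,\tau$.*

*Proof.* We have $\|q\|=O(\delta)$ by dissipativity, and $|U|_{10}=O(1)$ by (3.1). With $\n^\perp$ denoting the rotated gradient $(-\partial_2,\partial_1)$, the resolvent equations give

$$
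v+h\nabla^\perp\omega+h\nabla p=-hf,\qquad h^2\Delta\Theta+(\tau-ih)(\Theta+\alpha d)=O(h\delta^2).\tag{3.3}
$$

The curl of the first equation is the equation in (a). Its divergence is $h^2\Delta p+d=O(h\delta^2)$. Thus $Y=(p,\Theta)^\top$ satisfies

$$
(h^2\Delta+M)Y=O(h\delta^2)+O(h)Y.\tag{3.4}
$$

These error bounds also hold in $\|\cdot\|_6$.

*Step 1: a weak bound.* The two thermal equations show that $\|h\nabla\Theta\|$ and $\|\Theta+\alpha d\|_{-1}$ are $O(\delta)$. Hence $\|h\nabla p\|_{-2}=O(\delta)$, and then $\|d\|_{-3}=O(\delta)$. Therefore $\|Y\|_{-3}=O(\delta)$.

*Step 2: interpolation.* In a collar of $\Gamma$, let $r$ be the distance to $\Gamma$ and let $T=\chi(r)\psi(hD_\Gamma)$. Here $\chi=1$ near $0$, while $\psi$ vanishes on a large interval $[-R,R]$ and equals $1$ near infinity.

The pair $V=(v,\Theta)$ vanishes on $\Gamma$, and (3.3) is a system for $V$ with second-order part $\operatorname{diag}(h^2L,-h^2\Delta)$, up to sign. For large $R$, this system is coercive on the range of $T$. Commuting with $T$ and using elliptic regularity, we get

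$$
\|TV\|_4\le C(h\delta^2+h\|T'V\|_4+h^2),
$$

where $T'$ has slightly larger cutoffs. The same estimate gives $\|T'V\|_4=O(h)$. Thus $\|TV\|_4$ and $\|TY\|_3$ are $O(\delta)$.

Splitting $Y_D$ into bounded and large frequencies now gives

$$
h^{1/2}\|Y_D\|_{H_h^{5/2}(\Gamma)}\le C(\|Y\|_1+\delta).
$$

Elliptic regularity for (3.4) yields $\|Y\|_3\le C(\|Y\|_1+\delta)$. By Lemma 2.8 and Step 1,

$$
\|Y\|_3=O(\delta).\tag{3.5}
$$

Pairing the first equation of (3.3) with $v$ gives $\|v\|^2=\|\omega\|^2+O(\delta)$. Since $iu=h(v+f_1)$, the same holds for $\|L^{1/2}u\|^2$. This completes (a). The trace of (3.3), together with (3.5), gives (b).

*Step 3: the traces.* Diagonalizing $M$ produces real linear combinations $\phi^\pm$ of $p$ and $\Theta$ with $(h^2\Delta+m_\pm)\phi^\pm=O(h\delta)$. The coefficient of $p$ in $\phi^+$ is nonzero. Since $\Theta_D=0$, both traces $\phi^\pm_D$ are constant multiples of $p_D$.

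Let $\psi$ be supported in $\xi^2<m_+$. Applying (2.3) to $\chi(r)\psi(hD_\Gamma)\phi^+$ bounds both Cauchy data of $\phi^+$ by $O(\delta)$ in this region. This bounds $p_D$ and $\phi_D^-$. Applying (2.3) in the same way to $\phi^-$ then bounds $\phi_N^-$. The argument for $\omega$ is the same as for $\phi^+$, and (c) follows.

Now let $\psi$ be compactly supported in $\xi^2>m_+$. For a unit vector $z\in L^2(\Gamma)$, the function

$$
\chi(r)\exp\!\Big(-\frac rh\sqrt{(hD_\Gamma)^2-m_\pm}\Big)\psi(hD_\Gamma)z
$$

is $O(h^{1/2})$, and its image under $h^2\Delta+m_\pm$ is $O(h^{3/2})$. Green's formula therefore gives

$$
\phi_N^\pm=\sqrt{(hD_\Gamma)^2-m_\pm}\,\phi_D^\pm+O(h^{1/2}\delta)
$$

in this region. Hence $p_N=Z_0(hD_\Gamma)p_D+O(h^{1/2}\delta)$ with $Z_0$ real. By (b), statement (d) holds with $Z(\xi)=Z_0(\xi)/\xi^2$. ∎

### 3.2. The Equation on the Boundary

Since $\delta=o(h^{1/2})$, Lemma 3.1 gives

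$$
\|\omega\|^2\to\tfrac12,\qquad(h^2\Delta+1)\omega=o(h),\qquad \omega_N,\ h\partial_\Gamma\omega_D=o(1).\tag{3.6}
$$

Use $\varphi$ as coordinate on $\Gamma$, with dual variable $\eta=\rho\xi$. Put

$$
g=\rho^{1/2}\psi(hD_\Gamma)\omega_D,
$$

where $\psi=1$ near $0$ and has small support. By Lemma 3.1,

$$
hD_\varphi(\rho^{-1/2}g)=O(\delta).\tag{3.7}
$$

**Lemma 3.2.** *Under (3.6), a subsequence of $|g|^2d\varphi$ converges weakly to a nonzero measure $\mu$. This measure is $\pi$-periodic and supported in $\{b'=0\}$.*

*Proof.* By (2.4) and (3.6), we have $\|g\|\asymp1$ and $g=\rho^{1/2}\omega_D+o(1)$. Thus a nonzero limit $\mu$ exists, and $g$ concentrates on $\eta=0$.

Green's formula with a plane wave gives

$$
(2\pi h)^{-1/2}\!\int\big(\cos(\varphi-\varphi')\omega_D-i\omega_N\big)e^{-iX(\varphi')\cdot e(\varphi)/h}\rho(\varphi')\,d\varphi'
=-\frac ih\mathcal P^*(h^2\Delta+1)\omega.\tag{3.8}
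$$

Regard the phase space of the output as the space of oriented lines. Microlocally near a line crossing $\Omega$, the left side is a sum of two Fourier integral operators of order zero. They correspond to the exit and entry points of the line.

To write them down, set

$$
\Phi(\varphi,\varphi')=H(\varphi)-X(\varphi')\cdot e(\varphi)=\tfrac12\rho(\varphi)(\varphi-\varphi')^2+O(|\varphi-\varphi'|^3),
$$

$$
K_\pm z(\varphi)=\frac{e^{\mp i\pi/4}}{\sqrt{2\pi h}}\int e^{\pm i\Phi/h}\sqrt{\rho(\varphi')\cos(\varphi-\varphi')}\,z(\varphi')\,d\varphi',
$$

with the kernel cut off near the diagonal. The amplitude is $|\partial_\varphi\partial_{\varphi'}\Phi|^{1/2}$, so $K_\pm$ is unitary modulo $O(h)$ near $\eta=0$. Its canonical map is

$$
(\varphi,\eta)\mapsto\big(\varphi\pm\eta/\rho+O(\eta^2),\ \eta+O(\eta^2)\big).\tag{3.9}
$$

By stationary phase, $K_\pm z=z+O(h)$ for every fixed smooth $z$.

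For Cauchy data near $\eta=0$, the exit and entry terms in (3.8) are, modulo $O(h)$,

$$
e^{i\pi/4}e^{-iH/h}K_+g_+\quad\text{and}\quad -e^{-i\pi/4}\big(e^{iH/h}K_-g_-\big)(\cdot+\pi),\tag{3.10}
$$

where

$$
g_\pm=(\zeta^{1/2})^wg\mp i(\zeta^{-1/2})^w\rho^{1/2}\omega_N,\qquad \zeta=(1-\eta^2/\rho^2)^{1/2}.
$$

By (3.6), $g_\pm=g+o(1)$, and the remaining Cauchy data are $o(1)$. The normal lines of $\Gamma$ form a compact set of lines crossing $\Omega$. Localizing (3.8) near this set gives

$$
(K_-g)(\cdot+\pi)=ie^{-ib/h}K_+g+o(1).\tag{3.11}
$$

The semiclassical measure of the left side is the translate of $\mu$ by $\pi$, carried by $\eta=0$. That of the right side is $\mu$, carried by $\eta=-b'(\varphi)$. The lemma follows. ∎

This settles the case $n=\infty$. Indeed, then $\delta=o(h)$, so (3.7) and Poincaré's inequality give $\mu=C\rho\,d\varphi$ with $C>0$. Hence $b$ is constant and $\rho$ is $\pi$-periodic. It follows that $2\rho=b+b''$ is constant, so $\Omega$ is a disc, a contradiction.

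Now let $n<\infty$. Fix a critical point $\varphi_0$ of order $l$, and use the coordinate $y$ of (2.1) at both ends of the double normal. Let $\mathcal J$ consist of the symbols in $C_c^\infty(\mathbb R^2)$ of the form $\eta a_1+y^{l-1}a_2$, with $a_1,a_2$ smooth. It contains all compactly supported symbols that vanish near the origin. Write $z\equiv z'$ if

$$
z-z'=\sum_{\rm finite}a_j^wr_j+O(\delta^2+h),\qquad a_j\in\mathcal J,\quad r_j=O(\delta).
$$

Give $y,\eta,h$ the weights $1,\ l/2,\ 1+l/2$. The *degree* of a symbol is the least weight of a monomial in its Taylor series at the origin.

**Lemma 3.3.** *Let $\delta\ge h$. Cut $g$ off microlocally near $(\varphi_0,0)$, and keep the name $g$. Then*

$$
a^wg=O(\delta)\quad(a\in\mathcal J),\qquad \mathcal Mg\equiv g,\tag{3.12}
$$

*where $\mathcal M$ quantizes the billiard return map and is unitary modulo $O(h)$.*

*If $l\ge3$, then microlocally $\mathcal M=e^{i\gamma}W_1+O(h)$ for some $\gamma=\gamma(h)\in\mathbb R$. Here $ih\partial_tW_t=G_t^wW_t$ and $W_0=I$. The symbol $G_t$ is real and compactly supported, its flow preserves $\mathcal J$, and near the origin*

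$$
G_t=G^0+\text{terms of degree}>l,\qquad G^0=\kappa\eta^2+2\beta y^l,\tag{3.13}
$$

*with $\kappa=\rho(\varphi_0)^{-1}+\rho(\varphi_0+\pi)^{-1}$.*

*Proof.* Near the double normal, both terms of (3.10) involve only small frequencies. Lemma 3.1, (3.7) and $\zeta^{1/2}-1=O(\eta^2)$ give $g_\pm\equiv g$ there. The right side of (3.8) is $O(\delta^2)$. Thus (3.11) holds locally with $\equiv$ in place of equality up to $o(1)$.

The maps (3.9) and $(y,\eta)\mapsto(y,\eta-b')$ preserve $\mathcal J$. By Egorov's theorem, their quantizations preserve $\equiv$. Composing the two passages along the chord gives $\mathcal Mg\equiv g$.

We have $hD_yg=O(\delta)$ at both ends. The momentum at the opposite end, restricted to $\eta=0$ at the first end, is $b'$ times a nonvanishing function. Egorov's theorem therefore gives $a^wg=O(\delta)$ for $a\in\mathcal J$. The errors caused by cutting off are then $O(\delta)$ and located away from the origin, so they respect $\equiv$.

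For the last assertion, the canonical maps of $K_+$ and $K_-^{-1}$ have generating functions $y\eta-\eta^2a(y,\eta)$, with $a(y,0)=1/(2\rho)$. Replacing $a$ by $ta$ gives an isotopy with Hamiltonian $\eta^2a_t$, where $a_t(y,0)=1/(2\rho)$. Its propagator acts on fixed smooth functions as $I+O(h)$. At time $1$ it therefore differs from the given operator by a pseudodifferential factor whose principal symbol is unimodular and equals $1$ on $\eta=0$. Modulo $O(h)$, this factor is the propagator of a real Hamiltonian $h\eta a'$.

Up to a constant phase and $O(h)$, $\mathcal M$ is thus a product of propagators with Hamiltonians $\eta^2a_t$, $h\eta a'$ and $b-b(\varphi_0)$. Let $W_t$ be the product of all these propagators at time $t$. Its Hamiltonian is the sum of theirs, each conjugated by the factors to its left.

The Weyl product respects degrees. Hence $h^{-1}$ times the commutator with any of these Hamiltonians raises the degree by at least $l/2-1>0$. The conjugations therefore leave the terms of degree $l$ unchanged, and these terms add up to $G^0$. ∎

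### 3.3. Estimates at the Double Normals

Put $g_t=W_tg$. Egorov's theorem gives $a^wg_t=O(\delta)$ for $a\in\mathcal J$. For a bounded self-adjoint operator $B$,

$$
\langle Bg_1,g_1\rangle-\langle Bg,g\rangle=\int_0^1\Big\langle\frac ih[G_t^w,B]g_t,g_t\Big\rangle\,dt.\tag{3.14}
$$

For $0<y_0\le1$, let $\Lambda=(y_0^{2l}+y^{2l}+\eta^4)^{1/(2l)}$. Let $S^j$ be the class of symbols satisfying

$$
|\partial_y^i\partial_\eta^{i'}a|\le C_{ii'}\Lambda^{j-i-i'l/2}
$$

uniformly in $y_0$. We write $\{G,A\}=G_\eta A_y-G_yA_\eta$.

**Lemma 3.4.** *Let $l\ge2$ and $\delta\ge h^{1/2}$. Assume (3.12), with $\mathcal M$ and $G_t$ as in Lemma 3.3, where $G^0$ may be any real polynomial in $(y,\eta)$ that is homogeneous of weight $l$. Suppose that a real symbol $A\in S^\sigma$, $\sigma>0$, satisfies*

$$
\{G^0,A\}\ge C^{-1}(\eta^2+|y|^l)\Lambda^{j-l},\qquad j=\sigma+l/2-1.\tag{3.15}
$$

*Then $\|g\|^2\le C\delta^2h^{-2j/(l+2)}$.*

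*Proof.* Let $y_0^{1+l/2}=h/\hbar$, where $\hbar>0$ is a small constant. In the variables $\tilde y=y/y_0$ and $\tilde\eta=\eta/y_0^{l/2}$, the classes $S^j$ belong to a fixed Weyl–Hörmander calculus with parameter $\hbar$ [13, §18.5].

Put $E=(\Lambda^{j/2})^w$ and $P=\Lambda^{-j}\{G^0,A\}\in S^0$. For small $\hbar$, the operator $E$ is invertible and $\|E^{-1}\|\le Cy_0^{-j/2}$. The first-order terms in a symmetric Weyl product cancel, so

$$
\frac ih[(G^0)^w,A^w]=E\big(P^w+O(\hbar^2)\big)E.
$$

By (3.15), $P$ dominates a positive multiple of

$$
P_0=\frac{\tilde\eta^2}{1+\tilde\eta^2}+\frac{\tilde y^{2l}}{1+\tilde y^{2l}}.
$$

The Fefferman–Phong inequality [13, §18.6] says that a nonnegative symbol with bounded derivatives has quantization $\ge-C\hbar^2$. Thus $P^w\ge C^{-1}P_0^w-C\hbar^2$.

If $R^{l+1}=\hbar/4$, the product of the projections onto $|\tilde y|<R$ and $|\hbar D_{\tilde y}|<R^l$ has Hilbert–Schmidt norm less than $1/2$. It follows that $P_0^w\ge C^{-1}\hbar^{2l/(l+1)}$. Since $2l/(l+1)<2$, we can fix $\hbar$ so that the commutator above is at least $c_0E^2$, with $c_0>0$.

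Let $\chi_\varepsilon$ be a cutoff at scale $|y|\lesssim\varepsilon$, $|\eta|\lesssim\varepsilon^{l/2}$. For small $h$, the symbol $\chi_\varepsilon(G_t-G^0)$ is $O(\varepsilon^{1/2})$ in $S^l$. Fix $\varepsilon$ small and put $\tilde G_t=G^0+\chi_\varepsilon(G_t-G^0)$. Then

$$
\frac ih[\tilde G_t^w,A^w]\ge\frac{c_0}2E^2\ge C^{-1}y_0^j.\tag{3.16}
$$

Take $B=\chi^wA^w\chi^w$, where $\chi=1$ near the origin and $\chi_\varepsilon=1$ near $\operatorname{supp}\chi$. The operator $B$ is uniformly bounded. Every $a\in\mathcal J$ lies in $S^{l/2}$, so $[a^w,B]=O(h/y_0)=O(h^{1/2})$. Hence $a^wBg_t=O(\delta)$. Since $e^{i\gamma}g_1\equiv g$, the left side of (3.14) is $O(\delta^2)$.

On the right side, the commutators with $\chi^w$ give bounded operators microsupported away from the origin. They contribute $O(\delta^2)$. By (3.16),

$$
y_0^j\int_0^1\|\chi^wg_t\|^2dt\le C\delta^2.
$$

Finally, $\|\chi^wg_t\|=\|g\|+O(\delta)$. ∎

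We now show that the localized function $g$ tends to zero at every critical point. We use the following inequality, which follows by scaling from the positivity of $D^2+y^{2i}$:

$$
\|y^iz\|+\|hD_yz\|\ge C^{-1}h^{i/(i+1)}\|z\|.\tag{3.17}
$$

**Case A: $l=2$.** Here $\mathcal J$ is generated by $y$ and $\eta$. By (3.12) and (3.17), $\|g\|\le C\delta h^{-1/2}=o(1)$.

**Case B: a local minimum of order $l\ge4$.** Here $l$ is even, $l\le n$ and $\beta>0$. Take $B=(\chi^2y\eta)^w$, where $\chi=1$ near the origin and has small support. Both $Bg$ and $e^{i\gamma}g_1-g$ are $O(\delta)$, so the left side of (3.14) is $O(\delta^2)$.

By (3.13), the symbol of the commutator near the origin has the form

$$
-y^l\big(2l\beta+O(y)\big)+y^{l/2}(\eta a_1+ha_2)+\eta^2a_3+h\eta a_4+h^2a_5,
$$

with smooth $a_i$. The parts supported away from the origin contribute $O(\delta^2)$. For

$$
I^2=\int_0^1\|(\chi y^{l/2})^wg_t\|^2dt,
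$$

we obtain $I^2\le C(\delta I+\delta^2)$. Thus $I=O(\delta)$. Applying (3.17) to $\chi^wg_t$ gives $\|g\|\le C\delta h^{-l/(l+2)}=o(1)$.

**Case C: a critical point of order $l\ge3$ that is not a local minimum.** After changing the signs of $y$ and $\eta$ if necessary, $G^0=\kappa\eta^2-\beta_0y^l$ with $\beta_0>0$. Set

$$
w=y_0^{2l}+\eta^4+\varepsilon_0y^{2l},\qquad A_r=\eta w^{-r},\qquad 0\le r<\tfrac14.
$$

Then

$$
\{G^0,A_r\}=ly^{l-1}w^{-r-1}\big[\beta_0(w-4r\eta^4)-4r\kappa\varepsilon_0y^l\eta^2\big].
$$

Since $\varepsilon_0|y|^l\eta^2\le\sqrt{\varepsilon_0}\,w$, the square bracket is positive and comparable to $w$ when $\varepsilon_0$ is small.

Let $r=(l-1)/(4l)$ and $r'=(l-3)/(4l)$. Define

$$
A=yA_r\quad(l\text{ even}),\qquad A=A_{r'}+\varepsilon_1yA_r\quad(l\text{ odd}).
$$

Then $A\in S^{3/2}$. For even $l$, (3.15) follows from

$$
\{G^0,yA_r\}=2\kappa\eta^2w^{-r}+y\{G^0,A_r\}.
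$$

For odd $l$, it follows for small $\varepsilon_1>0$, because $y^{l-1}w^{-r'}\ge C^{-1}|y|^lw^{-r}$. Lemma 3.4, with $\delta$ enlarged to $h^{1/2}$ in (3.12), gives $\|g\|^2\le Ch^{1/(l+2)}$.

There are finitely many critical points, and $\mu$ charges none of them. This contradicts Lemma 3.2 and proves Theorem 2.3. ∎

## 4. Stability with Slow Second Sound (Proof of Theorem 2.4)

Fix $k\in(0,1)$, and suppose that the hypothesis of Lemma 2.7(i) fails. We obtain (3.2), and we may take $\delta\ge h^{1/2}$.

We first recover (3.6), using $m_+>1$. Let

$$
\omega'=\chi(r)\psi_1(hD_\Gamma)\omega,
$$

where $\psi_1=0$ near $\{\xi^2\le1\}$ and $\psi_1=1$ near $\{\xi^2\ge m_+\}$. If the collar is thin, the form $\|h\nabla z\|^2-\|z\|^2$ is coercive on functions of this type. Green's formula and Lemma 3.1(b) give

$$
\|\omega'\|_1^2\le Ch\|\omega'_D\|\|\omega'_N\|+Ch=O(\delta^2).
$$

The same holds with slightly larger cutoffs. Hence the commutator of $h^2\Delta$ with $\chi\psi_1$, applied to $\omega$, is $o(h)$. By Lemma 3.1(b) and (c), the function $\omega-\omega'$ satisfies (3.6). It defines the same $g$ as $\omega$, so Lemma 3.2 applies.

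By (2.2), every critical point has order $2$. Thus $\mathcal J$ consists of all compactly supported symbols vanishing at the origin. Lemma 3.3 gives $\mathcal M^2g\equiv g$, and the linearized canonical map of $\mathcal M^2$ has positive eigenvalues different from $1$.

After a linear symplectic change of variables, this linear map is the time-one flow of $G^0=\lambda(\eta^2-y^2)$, with $\lambda>0$. The remaining canonical map is tangent to the identity. It is therefore generated locally by a time-dependent Hamiltonian vanishing to third order. Apart from a constant phase, the remaining unimodular symbol is generated by $h$ times a real symbol vanishing at the origin. Hence $\mathcal M^2$ has the form required in Lemma 3.4.

Let $w=y_0^2+y^2+\eta^2$ and $A=y\eta\,w^{k-1}\in S^{2k}$. Since $4y^2\eta^2\le(y^2+\eta^2)w$,

$$
\{G^0,A\}=2\lambda(y^2+\eta^2)w^{k-1}-8\lambda(1-k)y^2\eta^2w^{k-2}\ge2\lambda k(y^2+\eta^2)w^{k-1}.
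$$

Lemma 3.4 gives $\|g\|^2\le C\delta^2h^{-k}=o(1)$ at each critical point. This contradicts Lemma 3.2. As $k$ was arbitrary, Theorem 2.4 follows. ∎

## 5. Proof of Optimality of Decay Rates (Theorem 2.5)

We first reduce the lower bounds to the construction of scalar waves. We then construct those waves in the three cases.

### 5.1. A Lower Bound for the Resolvent

**Lemma 5.1.** *Let $1\le k\le2$. Along a sequence $h\to0$, let $(h^2\Delta+1)\Psi=0$ in $\mathbb R^2$, with $\Psi$ bounded in $L^2_{\rm loc}$ and $\|\Psi_D\|+\|\Psi_N\|\asymp1$. Suppose that, modulo $O(h^\infty)$, the Cauchy data have frequencies in a fixed compact set $\Sigma\subset(-1,1)$. Assume one of the following:*

*(A) $\Sigma\subset\{\xi^2<m_+\}$, $\Psi_N=O(h^k)$ and $h\partial_\Gamma\Psi_D=O(h^{k/2})$.*

*(B) $\Sigma\subset\{\xi^2>m_+\}$, $k=1$ and $\Psi_D=Z(hD_\Gamma)\Psi_N+O(h)$.*

*Then $\|(i/h-\mathcal A)^{-1}\|\ge C^{-1}h^{-k}$ along the sequence.*

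*Proof.* Suppose that the resolvent is $o(h^{-k})$ along a subsequence. By (2.3) and Green's formula, $\|\Psi\|_{L^2(\Omega)}\asymp1$. Any semiclassical measure of $\Psi$ is invariant under straight-line motion, so it does not charge the strictly convex curve $\Gamma$. After a further extraction, there is therefore a real $\chi\in C_c^\infty(\Omega)$ with $\|\chi h\nabla\Psi\|\asymp1$.

Take $F=(0,\delta^2\chi^2h\nabla^\perp\Psi,0,0)$. We can choose $\delta\le1$ so that $h^{k/2}=o(\delta)$ and $U=(i/h-\mathcal A)^{-1}F$ has norm at most $1$. Lemma 3.1(a) and Green's formula give

$$
|\langle\omega_N,\Psi_D\rangle-\langle\omega_D,\Psi_N\rangle|=\delta^2\|\chi h\nabla\Psi\|^2\asymp\delta^2.
$$

In case (A), use Lemma 3.1(b), (c) and integrate by parts on $\Gamma$. The left side is $O(\delta h^{k/2}+h^{1/2}\delta^2+h^k)$.

In case (B), the leading terms cancel by Lemma 3.1(d), because $Z$ is real. The left side is $O(h^{1/2}\delta+h)$.

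Both bounds are $o(\delta^2)$, a contradiction. ∎

### 5.2. Waves along Double Normals

Let $\Psi=\operatorname{Re}\mathcal P(e^{i\pi/4}e^{-iH/h}z)$. A superscript $\pi$ denotes translation by $\pi$. Stationary phase at the two directions normal to $\Gamma$ gives

$$
\rho^{1/2}\Psi_N\sim-\operatorname{Im}Qz+\operatorname{Re}\overline Q\big(e^{-ib/h}z\big)^\pi,\qquad Q\sim1+\sum_{j\ge1}(ih)^jQ_j.\tag{5.1}
$$

Here $Q_j$ is a real differential operator of order $2j$, and $Q_1=-(2\rho)^{-1}\partial_\varphi^2$ plus lower-order terms. The leading term of $\rho^{1/2}\Psi_D$ is

$$
\operatorname{Re}\big(z+i(e^{-ib/h}z)^\pi\big).\tag{5.2}
$$

These expansions hold to all orders, with derivatives, when $z$ and $e^{-ib/h}z$ vary on a scale $h^a$ with $a<1/2$.

**Case 1: $2<n<\infty$.** Let $\varphi_0$ be a minimum of order $n$, so that $n$ is even and $\beta>0$. Put

$$
\epsilon=h^{2/(n+2)},\qquad\lambda=h/\epsilon^2=\epsilon^{n/2-1},\qquad Y=(\varphi-\varphi_0)/\epsilon.
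$$

Take $z=\epsilon^{-1/2}(z_1+i\lambda z_2)(Y)$, cut off near $\varphi_0$, with real Schwartz functions $z_1,z_2$. We shall impose

$$
e^{-ib(\varphi_0)/h}=-ie^{i\lambda E},\qquad E\in\mathbb R.\tag{5.3}
$$

Evaluate (5.1) near $\varphi_0$ and near $\varphi_0+\pi$, and divide by $\epsilon^{-1/2}\lambda$. The condition $\Psi_N=0$ becomes

$$
z_2-\frac{z_1''}{2\rho(\varphi_0)}+\epsilon R_1=0,\qquad
z_2+\frac{z_1''}{2\rho(\varphi_0+\pi)}+(E-\beta Y^n)z_1+\epsilon R_2=0.
$$

The $R_i$ are formal power series in $\epsilon$. Their coefficients are real differential expressions, linear in $z_1,z_2$ and polynomial in $Y,E$.

Expand $z_1,z_2,E$ in powers of $\epsilon$. At order zero we obtain

$$
\big(-\tfrac\kappa2\partial_Y^2+\beta Y^n-E_0\big)z_{1,0}=0,
$$

and we take the ground state, which is simple. At order $j$, the same operator applied to $z_{1,j}$ must equal $E_jz_{1,0}$ plus a known real Schwartz function. A unique real $E_j$ makes this equation solvable, and the solution is again a Schwartz function. The first equation then determines $z_{2,j}$.

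Truncating at a high order gives $\Psi_N=O(h^2)$. By the intermediate value theorem, (5.3) has solutions $1/h\to\infty$ with bounded gaps. By (5.2), $\|\Psi_D\|\asymp1$. Both traces vary on the scale $\epsilon$, so their frequencies tend to $0$ and $h\partial_\Gamma\Psi_D=O(h/\epsilon)$. Thus (A) holds with $k=2n/(n+2)$.

**Case 2: constant width.** The real elliptic operator $Q_1+Q_1^\pi$ on $\mathbb R/\pi\mathbb Z$ has a real principal eigenvalue $E$, with a positive eigenfunction $z_1$. The function $z_2=\frac12Ez_1-Q_1z_1$ then satisfies $z_2^\pi=-z_2$.

Take $z=z_1+ihz_2$, and choose $h$ with $e^{-ib/h}=-ie^{ihE}$. These values of $1/h$ have bounded gaps. By (5.1),

$$
\rho^{1/2}\Psi_N=h(Ez_1-2Q_1z_1-z_2+z_2^\pi)+O(h^2)=O(h^2).
$$

By (5.2), $\Psi_D=2\rho^{-1/2}z_1+O(h)$, with all derivatives. Thus (A) holds with $k=2$.

### 5.3. Waves along a Caustic

**Case 3: $n=2$ and $\tau<\tau_*$.** Now $m_+<1$. By Lazutkin's theorem [16], there are smooth strictly convex caustics arbitrarily close to $\Gamma$ on which the billiard map is smoothly conjugate to a Diophantine rotation. Choose one whose tangent lines meet $\Gamma$ with $m_+<\xi^2<1$.

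Write these oriented lines as $x\cdot e'(\varphi)=S'(\varphi)$, and put $I=S(\varphi+2\pi)-S(\varphi)$. Let $\vartheta(\varphi)$ conjugate the billiard map to $\vartheta\mapsto\vartheta+\varpi$. Take

$$
\Psi=\mathcal P(ae^{-iS/h}),\qquad a=(\vartheta')^{1/2}e^{i\lambda\vartheta+i\gamma(\vartheta)},
$$

where $\lambda$ is real and bounded, and $\gamma$ is real and $2\pi$-periodic. The density is single-valued if

$$
2\pi\lambda-I/h\in2\pi\mathbb Z.\tag{5.4}
$$

For $x\in\Gamma$, the phase $x\cdot e(\varphi)-S(\varphi)$ has two nondegenerate critical points: the arriving direction $\varphi_-$ and the reflected direction $\varphi_+$. Let $S_\pm$ be the critical values. Both have arclength derivative $\xi$, so $\ell=S_--S_+$ is constant. With $\zeta=(1-\xi^2)^{1/2}$, stationary phase gives

$$
\Psi_D=\Psi_-+\Psi_++O(h),\qquad \Psi_N=i\zeta(\Psi_--\Psi_+)+O(h),
$$

$$
\Psi_\pm=e^{\pm i\pi/4}\zeta^{-1/2}|\partial_\Gamma\varphi_\pm|^{1/2}a(\varphi_\pm)e^{iS_\pm/h}.
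$$

Condition (B) therefore reduces to

$$
\frac{\Psi_+}{\Psi_-}=-\frac{1-i\zeta Z(\xi)}{1+i\zeta Z(\xi)}.
$$

Both sides have modulus $1$, because $\vartheta(\varphi_+)=\vartheta(\varphi_-)+\varpi$ and $Z$ is real. The right side has a smooth periodic argument. Since the rotation is Diophantine, we can choose $\gamma$ by Fourier series so that $\gamma(\vartheta+\varpi)-\gamma(\vartheta)$ equals the mean-zero part of this argument. There remains a condition

$$
\varpi\lambda-\ell/h\in C_0+2\pi\mathbb Z.\tag{5.5}
$$

The chord from a reflection point $x_i$ to the next one has length $S_-(x_{i+1})-S_+(x_i)$. Summing along an orbit shows that the mean chord length is $\ell-I\varpi/(2\pi)$, so this number is positive. The linear forms in (5.4) and (5.5) are thus independent. Their solutions $(\lambda,1/h)$ form a translate of a lattice in $\mathbb R^2$. It contains a sequence with $\lambda$ bounded and $1/h\to\infty$ with bounded gaps. Hence (B) holds.

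In all three cases, Lemmas 5.1 and 2.7(ii) prove Theorem 2.5. ∎

## 6. Examples

All rates below are optimal rates of energy decay for data in $\mathcal D(\mathcal A)\cap\mathcal H_0^\perp$.

**Example 1.** A noncircular ellipse has $n=2$. For $0\le\tau<\tau_*$, the rate is $t^{-2}$.

**Example 2.** Let $H=1+\varepsilon\sin^l\varphi$, with $l\ge4$ even and $\varepsilon\neq0$ small. If $\varepsilon>0$, then $n=l$, and the rate is $t^{-1-2/l}$ for every $\tau\ge0$. If $\varepsilon<0$, the degenerate critical point is a maximum. Then $n=2$, and the rate for $\tau<\tau_*$ is $t^{-2}$.

**Example 3.** Let $H=1+\varepsilon\cos3\varphi$, with $0<\varepsilon<1/8$. The width is constant, so the rate is $t^{-1}$ for every $\tau\ge0$. In particular, the estimate of [17] cannot be improved in general.

**Example 4.** Let $H=1+\frac18\cos2\varphi+\frac1{16}\sin3\varphi$. Then

$$
\rho=1-\tfrac38\cos2\varphi-\tfrac12\sin3\varphi\ge\tfrac18,\qquad b=2+\tfrac14\cos2\varphi.
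$$

There are two double normals. The quotient in (2.2) is negative at $\varphi=0$ and equals $16/15$ at $\varphi=\pi/2$, so both are hyperbolic. Under Fourier's law, and for all $\tau<\tau_*$, the rate is $t^{-2}$. For $\tau>\tau_*$, the energy decays faster than every power.

## 7. Conclusions

For analytic plane bodies with positive boundary curvature, other than discs, we have proved the following.

- Under Fourier's law, and under Cattaneo's law with $\tau<\tau_*$, the optimal rate of energy decay is $t^{-1-2/n}$. It depends only on the local minima of the width.
- This rate holds for every relaxation time, and it is always optimal when $n>2$.
- For $\tau>\tau_*$, hyperbolicity of all double normals gives decay faster than every power. Cattaneo's law can therefore damp more strongly than Fourier's.

When $n=2$ and $\tau\ge\tau_*$, we have only the upper bounds of Theorems 2.3 and 2.4. The exact rate also remains open for nonconvex bodies, and for smooth bodies whose width is nonconstant and has a critical point of infinite order.
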